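\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\proof}{\emph{Proof.~}}
\def\qed{{\hfill\hphantom{.}\nobreak\hfill$\Box$}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}

\title{Descent of affine buildings with large minimal angle: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M\"uhlherr, Struyve and Van Maldeghem showed that a bounded group of isometries of an $\R$-building fixes a subbuilding of the completion with the expected boundary, provided that its Tits diagram has minimal angle greater than $\pi/3$. We give a short proof which uses neither algebraic groups nor any classification. It also covers the buildings excluded from their statement, and the subbuilding is invariant under the normalizer of the group.
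\end{abstract}

\section{Introduction}

Galois descent is one of the basic ways to construct the affine building of a semi-simple group over a valued field. One passes to an extension over which the building is known, and looks for the new building among the fixed points of the Galois group. The method goes back to Bruhat and Tits \cite{BT72,BT84} and was developed further by Rousseau \cite{Rou}. In the presence of wild ramification the fixed point set can be too large, and the building has to be found inside it.

M\"uhlherr, Struyve and Van Maldeghem \cite{MSV} achieved this for bounded groups acting on $\R$-buildings, under a condition on the Tits diagram: its \emph{minimal angle} must exceed $\pi/3$. Together with Struyve's sequel \cite{StrII}, this settled the open cases of an existence conjecture of Tits \cite{Tit}. A general theory of descent in simplicial buildings is given in \cite{MPW}.

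The hard step in \cite{MSV} is to select one fixed flat for every apartment at infinity in a coherent way. The authors construct auxiliary $\R$-buildings, let a group of projectivities act on them, and prove that it has a fixed point. For this they place a subgroup of index at most two in the little projective group of a Moufang building, and apply a theorem of Parreau on linear groups \cite{Par03}. This requires the classification of spherical buildings, a case analysis of residues, an embedding theorem of Rousseau, and two passes through the whole argument. It also excludes the buildings of classical non-algebraic groups.

We use none of these ingredients. The fixed flats with a given boundary form a finite-dimensional CAT(0)-space without geodesic rays. Such a space has a point fixed by \emph{all} of its isometries. Selecting this point makes the flats coherent and, at the same time, makes their union invariant under the normalizer. So the projectivities need not be studied, and the action on the subbuilding need not be constructed separately. The axioms of a building then follow from one lemma about three flats and the convexity of Busemann functions.

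The fixed point theorem just mentioned is due to Bader, Duchesne and L\'ecureux \cite[Thm.~1.2]{BDL}, whose proof uses Poisson boundaries and measurable fields of CAT(0)-spaces. We give a one-page proof by Baire category, so that our argument does not rest on that theory. It starts from two theorems of Caprace and Lytchak \cite{CL}, one of which is also needed in \cite{MSV}. The compact space of functions in this proof comes from \cite{CL}, and the use of minimal sets is a familiar device of topological dynamics \cite{GH}.

From \cite{MSV} we keep the plan of selecting flats and the triangle argument behind the bound $\pi/3$. We also keep the idea, which \cite{MSV} takes from \cite{SS}, of proving Condition (A3) by connectedness. Our use of the finiteness of the set of angles follows Kleiner and Leeb \cite{KL}. No result of \cite{MSV} is used in the proof.

Two remarks on the scope are in order. First, the excluded buildings could also be reached through \cite{BDL}, or through Schillewaert's recent extension \cite{Sch} of Parreau's theorem, which relies on random walks. Our contribution is the short and direct proof. Secondly, we do not treat the limiting angle $\pi/3$ studied in \cite{StrII}.

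\section{Preliminaries}

This section fixes notation and states the results that we quote. General references are \cite{AB} for spherical buildings, \cite{BH} for CAT(0)-spaces, and \cite{KL,Par00} for $\R$-buildings.

\subsection{Tits diagrams and their minimal angle}\label{sec:angle}

Let $M$ be a spherical Coxeter diagram over a set $I$. Its group $W$ acts as a reflection group on a Euclidean space $V$ of dimension $|I|$, with closed fundamental cone $C$. For $J\subset I$ let $W_J$ be the standard parabolic subgroup and $V_J$ the span of the simple roots indexed by $J$.

A \emph{Tits diagram} $(M,\Gamma,A)$ consists of a group $\Gamma$ of automorphisms of $M$ and a $\Gamma$-invariant set $A\subset I$, subject to an opposition condition that we shall not need. The $\Gamma$-orbits outside $A$ are called \emph{isotropic}; let $r\geq 1$ be their number. The group $\Gamma$ acts orthogonally on $V$ and preserves $C$. Put
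\[
V'=\{v\in V : v\text{ is fixed by $W_A$ and by $\Gamma$}\},\qquad C'=C\cap V'.
\]
Then $C'$ is a simplicial cone of dimension $r$. It has one facet $C'_\omega$ for each isotropic orbit $\omega$, and the pointwise stabilizer of $C'_\omega$ in $W$ is $W_{A\cup\omega}$. Let $W'$ be the group generated by the reflections of $V'$ in these facets.

Let $J=A\cup\omega$. The elements of $W_J$ commuting with $\Gamma$ form a reflection group $W_J^\Gamma$ on the $\Gamma$-fixed subspace of $V_J$. The types of its Coxeter complex are the $\Gamma$-orbits in $J$. The fundamental vertex of type $\omega$ is a unit vector $n_\omega$ in $V_J\cap V'$. As $V_J$ is orthogonal to $C'_\omega$, this vector is the inward unit normal of $C'_\omega$ in $V'$. The \emph{minimal angle} of the Tits diagram is the least angle between two distinct vertices of such a type, that is,
\[
\min\{\angle(n_\omega,wn_\omega) : \omega\text{ isotropic},\ w\in W_{A\cup\omega}^\Gamma,\ wn_\omega\neq n_\omega\}.
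\]

\subsection{$\R$-buildings}

Let $\cF$ be a set of injections $V\to\Lambda$, called \emph{charts}. Their images are the \emph{apartments}. The images of $C$ are the \emph{sectors}, and the images of closed half-spaces bounded by reflection hyperplanes are the \emph{half-apartments}. The pair $(\Lambda,\cF)$ is an \emph{$\R$-building} with Weyl group $W$ if the following conditions hold.
\begin{itemize}
\item[(A1)] $\cF$ is closed under precomposition with $W\ltimes V$.
\item[(A2)] For $f,f'\in\cF$, the domain of $f'^{-1}f$ is closed and convex, and on it this map agrees with an element of $W\ltimes V$.
\item[(A3)] Every pair of points is contained in an apartment.
\item[(A4)] Every pair of sectors has a pair of subsectors contained in an apartment.
\item[(A5)] Three apartments whose pairwise intersections are half-apartments have a common point.
\item[(TI)] The distance $\dd$ defined by the charts satisfies the triangle inequality.
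\end{itemize}

An $\R$-building is a CAT(0)-space. The \emph{type} of an oriented segment is the unit vector of $C$ in the $W$-orbit of its direction, read in any chart. Rays and points at infinity have types in the same way. As in \cite{MSV}, the building at infinity $\Lambda_\infty$ is always assumed to be thick. An isometry of $\Lambda$ then induces an automorphism of $\Lambda_\infty$, and acts on types through an automorphism of $M$. We use three standard facts.
\begin{itemize}
\item[(F1)] If the system of apartments is maximal, every geodesic ray or line lies in an apartment. So $\Lambda_\infty$, with its spherical metric, is the visual boundary $\partial\Lambda$ with the angular metric \cite[\S2]{Par00}.
\item[(F2)] Two germs of sectors at a point $x$ lie in a common apartment, and the germs of sector-faces at $x$ form a weak spherical building of type $M$, the \emph{residue} \cite[\S1]{Par00}. In particular, two segments of types $\theta,\theta'$ issuing from $x$ make an angle $\angle(\theta,w\theta')$ with $w\in W$. If this angle is zero, they share an initial segment.
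\item[(F3)] The metric ultrapower $X$ of $\Lambda$ is a metrically complete $\R$-building with Weyl group $W$. The embedding $\Lambda\subset X$ preserves types, and the isometry group of $\Lambda$ acts on $X$, with the same effect on types (\cite[Lem.~4.4]{Str}, \cite[Thm.~5.1.1]{KL}).
\end{itemize}
We give $X$ its maximal system of apartments, and regard the completion $\overline\Lambda$ as a closed convex subset of $X$. For $x\in X$ and $\sigma\subset\partial X$, we write $x*\sigma$ for the union of the rays $[x,\xi)$ with $\xi\in\sigma$.

\subsection{The fixed building at infinity}

Let $G$ be a group of isometries of $\Lambda$, inducing the group $\Gamma$ on $M$. Its action on $\Lambda_\infty$ \emph{admits the Tits diagram} $(M,\Gamma,A)$ if the stabilized simplices form a thick spherical building whose chambers have cotype $A$ in $\Lambda_\infty$. We realize this building as the set $\Delta$ of fixed points of $G$ in $\Lambda_\infty$. A chamber of $\Delta$ is thus the fixed part of a maximal stabilized simplex, and the type map identifies it isometrically with the set of unit vectors in $C'$. The following description of the apartments is well known.

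\begin{lemma}\label{lem:sphere}
Every apartment $a$ of $\Delta$ is isometric to the unit sphere of $V'$, in such a way that $wu$ corresponds to a point of type $u$ for all $w\in W'$ and all unit vectors $u\in C'$. This identifies the Weyl group of $\Delta$ with $W'$. An apartment of $\partial X$ containing an interior point of a chamber of $a$ and its antipode in $a$ contains all of $a$.
\end{lemma}
\proof
The fixed set $\Delta$ is convex, meaning that it contains the geodesic between any two of its points at distance less than $\pi$. A building retraction $\Delta\to a$ is isometric on chambers, so $a$ is convex as well. Let $\xi$ be an interior point of a chamber $c$ of $a$. Since $a$ is a topological $(r-1)$-sphere, it cannot be contracted to $\xi$ along geodesics. Hence it contains a point $\xi'$ at distance $\pi$ from $\xi$.

An apartment of $\partial X$ through $\xi$ and $\xi'$ contains $c$, and so also the great $(r-1)$-sphere spanned by $c$. This sphere lies in $a$ by convexity, and equals $a$ by invariance of domain. Finally, the Weyl group of $\Delta$ acts on $a$ preserving types, hence by isometries. Its generators fix the panels of $c$, so they are the reflections in these panels.
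\qed

\subsection{CAT(0)-spaces}\label{sec:cat}

Let $Y$ be a complete CAT(0)-space. Each nonempty bounded subset has a unique circumcenter. Therefore a \emph{bounded} group of isometries, that is, one with bounded orbits, has a fixed point. A \emph{flat} is a subset isometric to some $\R^k$. The union of the flats with the same boundary as a given one is closed and convex. It splits as $\R^k\times Q$, the flats in question being the sets $\R^k\times\{q\}$ \cite[\S2.3.3]{KL}.

The \emph{dimension} of $Y$ is the supremum of the topological dimensions of its compact subsets. A complete $\R$-building has the same dimension as its apartments (\cite[\S6.1]{KL}, \cite[Thm.~A]{Kle}).

\begin{theorem}[\cite{CL}, Thms.~1.1 and 1.3]\label{thm:CL}
Let $F$ be a complete CAT(0)-space of dimension at most $n$, where $1\leq n<\infty$.
\begin{itemize}
\item[(a)] If $F$ contains no geodesic ray, every decreasing sequence of nonempty closed convex subsets has a common point.
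\item[(b)] A subset of diameter $D$ has circumradius at most $D\sqrt{n/(2n+2)}$.
\end{itemize}
\end{theorem}

\section{Statement of the main result}

\textbf{Main Result.} \emph{Let $(\Lambda,\cF)$ be an $\R$-building with a maximal system of apartments. Let $G$ be a bounded group of isometries of $\Lambda$ whose action on $\Lambda_\infty$ admits a Tits diagram with minimal angle strictly greater than $\pi/3$. Then the fixed point set of $G$ in $\overline\Lambda$ contains, as a convex subset, an $\R$-building $(\Lambda',\cF')$ such that:
\begin{itemize}
\item $\Lambda'_\infty$ is precisely the fixed point set of $G$ in $\Lambda_\infty$;
\item every isometry of $\Lambda$ normalizing $G$ stabilizes $\Lambda'$, and restricts to an automorphism of $(\Lambda',\cF')$.
\end{itemize}}

Automorphisms are allowed to permute types. The statement in \cite{MSV} assumes in addition that $\Lambda$ is irreducible and does not arise from a classical non-algebraic group, and it asserts an action of the centralizer of $G$.

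\section{A fixed point theorem}\label{sec:fix}

A CAT(0)-space without rays may be unbounded: glue segments of lengths $1,2,3,\dots$ at one endpoint. We show that its isometry group is nevertheless bounded if the dimension is finite. We begin with a criterion for the space itself to be bounded.

\begin{lemma}\label{lem:bounded}
Let $F$ be a complete CAT(0)-space of finite dimension, $o\in F$ and $N\geq0$. Suppose that for each finite $S\subset F$ there is a point $x\in F$ with $|\dd(y,x)-\dd(o,x)|\leq N$ for all $y\in S$. Then $F$ is bounded.
\end{lemma}
\proof
Suppose that $F$ is unbounded, of dimension $n$, and fix $R>0$. By adding to $S$ a point at distance at least $2R+N$ from $o$, we can ensure that $L:=\dd(o,x)\geq R$. Let $x_S$ be the point of $[o,x]$ at distance $R$ from $o$. For $y\in S$ we have
\[
\dd(y,x_S)\geq \dd(y,x)-(L-R)\geq R-N.
\]
If moreover $\dd(o,y)\leq R$, the CAT(0) inequality gives, with $t=R/L$,
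\[
\dd(y,x_S)^2\leq(1-t)R^2+t(L+N)^2-t(1-t)L^2\leq 2(R+N)^2.
\]

Put $y_1=o$. Given $y_1,\dots,y_k$, with circumcenter $z_k$ and circumradius $r_k$, put $y_{k+1}=x_S$ for $S=\{y_1,\dots,y_k,z_k\}$. By the second estimate and Theorem~\ref{thm:CL}(b), the nondecreasing sequence $(r_k)$ is bounded by $(R+N)\sqrt{n/(n+1)}$. The CAT(0) inequality at the midpoint of $[z_k,z_{k+1}]$ gives $\dd(z_k,z_{k+1})^2\leq2(r_{k+1}^2-r_k^2)$, which tends to zero. By the first estimate, $r_{k+1}\geq R-N-\dd(z_k,z_{k+1})$. Hence $R-N\leq(R+N)\sqrt{n/(n+1)}$, which is false for large $R$.
\qed

\begin{theorem}[\cite{BDL}, Thm.~1.2]\label{thm:fix}
A nonempty complete CAT(0)-space $F$ of finite dimension without geodesic rays has a point fixed by all its isometries.
\end{theorem}
\proof
Let $H$ be the isometry group and $o\in F$. Replace $F$ by the closed convex hull of the orbit $Ho$, keeping the group $H$. It suffices to show that $F$ is now bounded.

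Let $\cH$ be the closure, under pointwise convergence, of the set of functions $\dd(\cdot,x)-\dd(o,x)$ with $x\in F$. Its elements are convex, $1$-Lipschitz and zero at $o$, so $\cH$ is a compact Hausdorff space. Each of them is bounded below, by Theorem~\ref{thm:CL}(a) applied to its sublevel sets. The group $H$ acts on $\cH$ by homeomorphisms via
\[
(gh)(y)=h(g^{-1}y)-h(g^{-1}o).
\]

Choose a minimal nonempty closed invariant subset $\Omega\subset\cH$. It is covered by the closed sets $\Omega_k=\{h\in\Omega:h\geq-k\}$, $k\in\mathbb N$. By Baire's theorem, some $\Omega_k$ has nonempty interior in $\Omega$. The translates of this interior cover $\Omega$ by minimality, and finitely many suffice by compactness. Since $g\Omega_k\subset\Omega_{k+\dd(o,go)}$, it follows that $\Omega=\Omega_N$ for some $N$.

Take $h\in\Omega$. For every $g\in H$ we have $-h(go)=(g^{-1}h)(g^{-1}o)\geq-N$. So $h\leq N$ on $Ho$, and by convexity on $F$. Thus $|h|\leq N$. By the definition of $\cH$, Lemma~\ref{lem:bounded} applies with the constant $N+1$.
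\qed

\section{Proof of the main result}

Let $\Lambda$ and $G$ be as in the Main Result. Let $Y$ be the fixed point set of $G$ in $\overline\Lambda$. It is a nonempty closed convex subset of $X$.

\subsection{Fixed flats}

We first check that passing to the completion creates no points at infinity.

\begin{lemma}\label{lem:boundary}
We have $\partial\overline\Lambda=\Lambda_\infty$ and $\partial Y=\Delta$. In particular, $y*\Delta\subset Y$ for all $y\in Y$.
\end{lemma}
\proof
Let $\rho$ be a ray in $\overline\Lambda$, of type $\theta$, starting at a point $x\in\Lambda$. We show that $\rho\subset\Lambda$. Let $y=\rho(t)$ with $t>0$, let $0<\varepsilon<t$, and choose $y'\in\Lambda$ within distance $\varepsilon$ of $y$. Let $t'$ and $\theta'$ be the length and type of $[x,y']$. By (F2) we have $\angle(\theta,\theta')\leq\angle_x(y,y')$, so $|t\theta-t'\theta'|\leq\varepsilon$. Moving $y'$ inside a sector of $\Lambda$ based at $x$, we may therefore assume that $t'=t$, $\theta'=\theta$ and $\dd(y,y')\leq2\varepsilon$.

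Let $z\in\Lambda$ be the last common point of $[x,y]$ and $[x,y']$. If $z\neq y$, then (F2) shows that $\angle_z(y,y')$ is at least the smallest nonzero angle $\delta$ of the form $\angle(\theta,w\theta)$. Hence $\dd(z,y)\sin(\delta/2)\leq\varepsilon$. Letting $\varepsilon\to0$ gives $\rho([0,t))\subset\Lambda$. So $\partial\overline\Lambda=\Lambda_\infty$ by (F1). The rest follows because a ray starting in $Y$ is fixed by $G$ exactly when its endpoint is.
\qed

For an apartment $a$ of $\Delta$, let $F_a$ be the set of flats in $Y$ with boundary $a$, with the distance between parallel flats as metric. Two members of $F_a$ that meet are equal.

\begin{lemma}\label{lem:merge}
Every ray in $Y$ towards an interior point of a chamber of $a$ meets a member of $F_a$. The space $F_a$ satisfies the hypotheses of Theorem~\ref{thm:fix}.
\end{lemma}
\proof
Let $\rho$ be such a ray, $\xi$ its endpoint and $\xi'$ the antipode of $\xi$ in $a$. The angle $\angle_{\rho(t)}(\xi,\xi')$ tends to $\pi$ \cite[Prop.~II.9.8]{BH}, and takes only finitely many values by (F2). So some point $y$ of $\rho$ lies on a line from $\xi'$ to $\xi$. This line lies in an apartment of $X$, whose boundary contains $a$ by Lemma~\ref{lem:sphere}. Hence $y*a$ is a flat, and it belongs to $F_a$ by Lemma~\ref{lem:boundary}.

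In particular $F_a$ is nonempty. The union of its members is a closed convex subset $\R^r\times F_a$ of $Y$, so $F_a$ is a complete CAT(0)-space of finite dimension. A ray in $F_a$ would give a hemisphere in $\partial Y=\Delta$ with boundary $a$, hence points of $\Delta\setminus a$ arbitrarily close to $\xi$. But $\xi$ is interior to a maximal stabilized simplex, so all nearby points of $\Delta$ lie in the chamber of $\xi$.
\qed

\begin{lemma}\label{lem:match}
Let $a$ and $b$ be apartments of $\Delta$ sharing a chamber $c$. Then each $E\in F_a$ meets exactly one $E'\in F_b$, and $E\mapsto E'$ is an isometry from $F_a$ onto $F_b$.
\end{lemma}
\proof
By Lemma~\ref{lem:merge}, $E$ meets some $E'\in F_b$, say in $x$. Then both flats contain $x*c$. Any two cones of this form in $E$ meet, so $E'$ is unique. By symmetry the map is bijective.

Let $E_1,E_2\in F_a$ and $x_i\in E_i\cap E_i'$. In the product $\R^r\times F_a$, the projections of $x_1*c$ and $x_2*c$ to $\R^r$ meet. So the distance between these two cones is $\dd(E_1,E_2)$. For the same reason it is $\dd(E_1',E_2')$.
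\qed

For each isometry class occurring among the spaces $F_a$, choose a representative and, by Theorem~\ref{thm:fix}, a point fixed by all its isometries. Transporting this point to $F_a$ gives a flat $\Sigma_a\in F_a$, whichever isometry is used. Thus
\begin{equation}\label{eq:choice}
\text{every isometry from $F_a$ onto $F_b$ maps $\Sigma_a$ to $\Sigma_b$.}
\end{equation}
Combining this with Lemma~\ref{lem:match}, we obtain:

\begin{cor}\label{cor:meet}
If $a$ and $b$ share a chamber, then $\Sigma_a$ and $\Sigma_b$ meet.
\end{cor}

\subsection{Constructing $(\Lambda',\cF')$}

Let $\Lambda'$ be the union of the flats $\Sigma_a$. Let $\cF'$ consist of the isometries $V'\to\Sigma_a$ which induce at infinity an identification as in Lemma~\ref{lem:sphere}. From now on, `apartment' and `sector' refer to $(\Lambda',\cF')$ unless we say otherwise. The sectors are the cones $x*c$ with $x\in\Sigma_a$ and $c$ a chamber of $a$. We verify the axioms for the Weyl group $W'$.

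\subsubsection{Conditions (A1), (A2) and (A4)}

Condition (A1) holds by definition. For (A2), let $f,f'\in\cF'$. The domain $D$ of $f'^{-1}f$ is closed and convex because flats are; assume that it is nonempty. On $D$ the map is isometric, hence affine, with a linear part $L$ defined on the span $U$ of $D-D$. Each nonzero $u\in U$ is the direction of a segment in $D$. Computing the type in $X$ of the image segment with both charts shows that $Lu\in W'u$. So $U$ is the union of the finitely many subspaces $\ker(L-w|_U)$, $w\in W'$. It must equal one of them, which proves (A2).

For (A4), take sectors in $\Sigma_a$ and $\Sigma_{a'}$ with directions $c$ and $c'$. Let $b$ be an apartment of $\Delta$ containing $c$ and $c'$. By Corollary~\ref{cor:meet}, $\Sigma_b$ shares a sector of direction $c$ with $\Sigma_a$, and one of direction $c'$ with $\Sigma_{a'}$. So it contains subsectors of the two given sectors.

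\subsubsection{Condition (A5)}

The next lemma is the only place where the minimal angle is used.

\begin{lemma}\label{lem:tripod}
Let $h_1,h_2,h_3$ be half-apartments of $\Delta$ bounded by the same wall $m$, such that $h_i\cup h_j$ is an apartment of $\Delta$ whenever $i\neq j$. Then the three corresponding flats $\Sigma_{ij}$ have a common point, and each lies in the union of the other two.
\end{lemma}
\proof
If $x$ is a common point, then $\Sigma_{ij}=(x*h_i)\cup(x*h_j)$, which gives the last assertion. Suppose that there is no common point.

Write the union of the flats in $Y$ with boundary $m$ as $\R^{r-1}\times Q$; if $r=1$, then $m$ is empty and $Q=Y$. We have $\Sigma_{ij}=\R^{r-1}\times\ell_{ij}$, where $\ell_{ij}$ is a line in $Q$ joining the centers $\eta_i$ and $\eta_j$ of $h_i$ and $h_j$. For $\{i,j,k\}=\{1,2,3\}$, the lines $\ell_{ij}$ and $\ell_{ik}$ meet by Corollary~\ref{cor:meet}. They are distinct and both end at $\eta_i$, so their intersection is a ray $[q_i,\eta_i)$. By assumption these three rays are pairwise disjoint. Hence the $q_i$ are distinct, and the two sides of the triangle $q_1q_2q_3$ at $q_i$ lie on the rays $[q_i,\eta_j)$ and $[q_i,\eta_k)$, which meet only in $q_i$. We show that the angle at $q_1$ exceeds $\pi/3$. By symmetry the angle sum then exceeds $\pi$, which is impossible in a CAT(0)-space.

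Put $x=(0,q_1)$. Choose chambers $c_2\subset h_2$ and $c_3\subset h_3$ with a common panel in $m$. For $j=2,3$ let $f_j:V'\to\Sigma_{1j}$ be the chart with $f_j(0)=x$ and $f_j(C')=x*c_j$. These charts agree on the facet $C'_\omega$ that corresponds to the common panel.

The stabilized simplices carrying $c_2$ and $c_3$ determine two $G$-invariant simplices of cotype $A$ in the residue of $X$ at $x$. Their relative position is a double coset in $W_A\backslash W/W_A$, and this double coset is $\Gamma$-invariant. Its unique shortest element $w$ \cite[\S2.3]{AB} therefore commutes with $\Gamma$. By (F2) there is a chart $\varphi$ of $X$ such that
\[
f_2(v)=\varphi(v),\qquad f_3(v)=\varphi(wv)\qquad\text{for all small }v\in C'.
\]
Then $w$ fixes $C'_\omega$ pointwise, so $w\in W_{A\cup\omega}^\Gamma$.

Take $v=u+tn_\omega$, with $u$ a small vector in the relative interior of $C'_\omega$ and $t>0$ small enough. The points $f_2(v)$ and $f_3(v)$ have the same component in $\R^{r-1}$. Their components in $Q$ are the points at distance $t$ from $q_1$ on $[q_1,\eta_2)$ and $[q_1,\eta_3)$. These two points are distinct, and their distance is $|v-wv|=t\,|n_\omega-wn_\omega|$. So the angle at $q_1$ equals $\angle(n_\omega,wn_\omega)$ and is nonzero. By Section~\ref{sec:angle} it is at least the minimal angle, hence greater than $\pi/3$.
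\qed

Now suppose that three apartments meet pairwise in half-apartments but have no common point. Each of them then contains two of these half-apartments as disjoint subsets, and disjoint half-spaces have complementary hemispheres at infinity. The boundaries at infinity of the three half-apartments thus satisfy the hypothesis of Lemma~\ref{lem:tripod}, a contradiction. This proves (A5).

\subsubsection{Conditions (A3) and (TI)}

\begin{lemma}\label{lem:cover}
For every $\eta\in\Delta$, each apartment $\Sigma_a$ is covered by finitely many apartments having $\eta$ at infinity. In particular, every ray from a point of $\Lambda'$ to a point of $\Delta$ lies in an apartment.
\end{lemma}
\proof
Join a chamber of $a$ by a gallery to a chamber containing $\eta$. By induction along this gallery, it suffices to cover $\Sigma_a$ by two apartments having $c$ at infinity, where $c\not\subset a$ is a chamber with a panel in $a$. Let $h_1,h_2$ be the halves of $a$ bounded by the wall $m$ through this panel. The convex hull of $c$ and $m$ is a half-apartment $h_3$ such that $h_1\cup h_3$ and $h_2\cup h_3$ are apartments of $\Delta$ \cite[\S4.7]{AB}. Now apply Lemma~\ref{lem:tripod}.
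\qed

\begin{lemma}\label{lem:A3}
Any two points of $\Lambda'$ lie in an apartment.
\end{lemma}
\proof
Fix $x\in\Lambda'$ and an apartment $\Sigma$. Let $K$ be the set of points of $\Sigma$ that lie in an apartment together with $x$. By Lemma~\ref{lem:cover}, some apartment through $x$ shares a chamber at infinity with $\Sigma$. So $K$ is nonempty by Corollary~\ref{cor:meet}. We show that $K$ is open and closed in $\Sigma$.

Let $y\in K$, and choose $\eta\in\Delta$ with $x\in[y,\eta)$. Cover $\Sigma$ by finitely many apartments having $\eta$ at infinity. Those which contain $y$ also contain $x$, and they cover a neighborhood of $y$ in $\Sigma$. So $K$ is open.

One of these apartments through $y$ meets $\Sigma$ in a convex set with nonempty interior. On this set, the Busemann function $\beta$ of $\eta$ agrees with an affine function on $\Sigma$ whose gradient $e$ is a unit vector. Being convex, $\beta$ dominates this affine function on all of $\Sigma$. Since $\beta$ is $1$-Lipschitz and $\beta(y)-\beta(x)=\dd(x,y)$, we get $\dd(x,y+te)\geq\beta(y+te)-\beta(x)\geq\dd(x,y)+t$ for $t\geq0$. Hence
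\begin{equation}\label{eq:extend}
\dd(x,y+te)=\dd(x,y)+t\qquad\text{for all }t\geq0.
\end{equation}
Conversely, if $y\in\Sigma$ satisfies \eqref{eq:extend} for some unit vector $e$, then $y$ lies on a ray from $x$ to a point of $\partial\Sigma$. So $y\in K$ by Lemma~\ref{lem:cover}. As the unit sphere of $\Sigma$ is compact, this description shows that $K$ is closed.
\qed

Thus (A3) holds, $\Lambda'$ is convex in $Y$, and the distance defined by $\cF'$ is the restriction of $\dd$. This gives (TI), so $(\Lambda',\cF')$ is an $\R$-building. Its sector-faces are the cones $x*\sigma$ over the simplices $\sigma$ of $\Delta$, and two of them are parallel exactly when they have the same $\sigma$. Hence $\Lambda'_\infty=\Delta$.

\subsection{Isometries acting on $\Lambda'$}

Let $g$ be an isometry of $\Lambda$ normalizing $G$. It stabilizes $Y$ and induces an automorphism of the building $\Delta$. For each apartment $a$ of $\Delta$ it therefore induces an isometry from $F_a$ onto $F_{ga}$, and $g\Sigma_a=\Sigma_{ga}$ by \eqref{eq:choice}. So $g$ stabilizes $\Lambda'$ and permutes its apartments and its sectors. This completes the proof of the Main Result.

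\section{The case of Galois descent}

The applications to exceptional Moufang polygons in \cite[\S7]{MSV} follow from the Main Result exactly as they do there. For Galois groups acting on the Bruhat-Tits buildings of algebraic groups, the proof becomes shorter still. As noted in \cite{MSV}, the sets of stabilized subspaces are then bounded, by \cite[Prop.~5.2.1]{Rou}, and hence so are the spaces $F_a$. One can take $\Sigma_a$ to be the circumcenter of $F_a$, and omit Theorem~\ref{thm:CL} and Section~\ref{sec:fix}.

\end{document}
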